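\documentclass[aps,prd,floats,floatfix,nofootinbib]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\br}[1]{\left\langle\!\left\langle #1 \right\rangle\!\right\rangle}

\begin{document}

\title{The pion cloud violates the energy conditions and sets the gravitational radius of the proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued, from extrapolated lattice form factors, that the energy-momentum tensor (EMT) of a polarized proton may be of Hawking-Ellis type~IV in the core and is ordinary beyond a gravitational radius of one or two Compton wavelengths. We show that violation of the energy conditions can be established without any extrapolation, and that in QCD it never stops. At the physical pion mass, two-pion unitarity implies that the Breit-frame EMT violates the null energy condition at every sufficiently distant point. A low-energy sum rule then forces a type~IV shell, barring a coincidence of zeros. For light pions we obtain the algebraic type at all large distances from one parameter-free formula, with a uniform error bound. The type~IV region ends at $r_g\simeq 4m/m_\pi^2$, where $m$ is the proton mass. In the chiral limit it reaches infinity and fills the wedge $\sin\theta>\pi/5$ around the equator. The type~IV tail is also present in the expectation value of the EMT in normalizable one-proton states.
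\end{abstract}
\maketitle

\section{Introduction}

The Fourier transforms of the gravitational form factors (GFFs) define a static energy-momentum tensor (EMT) of the proton, whose components are commonly read as the energy density, momentum density and stresses of a medium~\cite{Polyakov:2002yz,Polyakov:2018zvc,Lorce:2018egm}. This reading presupposes a local rest frame. In the classification of Hawking and Ellis~\cite{Hawking:1973uf}, a tensor with a rest frame is of type~I. A tensor of type~IV has complex eigenvalues and no rest frame. It violates the null energy condition (NEC), and with it the weak, dominant and strong conditions~\cite{Maeda:2018hqu}.

Energy conditions were applied to model GFFs of an unpolarized nucleon in Ref.~\cite{Lorce:2018egm}. Dumitru and Noronha~\cite{Dumitru:2025} observed that the circulating momentum of a polarized proton can make its EMT type~IV. They joined lattice GFFs~\cite{Hackett:2023rif} to the perturbative power laws and found that this may happen in the core, depending on the GFFs at momentum transfers not yet reached. They also argued that all pointwise conditions hold in the tail. On this basis they defined a gravitational radius, the distance at which the EMT turns from type~IV to type~I, and estimated it at one to two Compton wavelengths. Asmaee and Azizi~\cite{Asmaee:2026} have since classified the quark part of the EMT with multipole fits to light-cone sum rules. They find type~IV behavior for $d$ quarks, while their isoscalar tensor is of type~I and obeys the NEC up to $0.88$~fm. Both analyses rest on parameterizations of the GFFs.

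In this paper we study the region where no parameterization is needed, the pion cloud. We work in isospin-symmetric QCD without electromagnetism, and obtain three results.

First, at the physical pion mass the NEC fails at \emph{every} point outside some sphere. There is therefore no radius beyond which the energy conditions hold, contrary to the conclusion of Ref.~\cite{Dumitru:2025}. Together with the known mass radius and $D$-term, this implies a type~IV shell, unless two radial functions happen to vanish at the same radius.

Second, for light pions we remove this proviso and locate the type~IV region. It extends from the inner part of the cloud out to
\be \label{eq:rg}
r_g=\frac{4m}{m_\pi^2}\left[1+\frac14\sqrt{\frac{\pi m_\pi}{m}}
+O\!\left(\frac{m_\pi}{m}\ln\frac{m}{m_\pi}\right)\right].
\ee
No coupling constant enters the terms shown. The gravitational radius thus diverges in the chiral limit, and does so faster than the Compton wavelength of the pion. Equation~\eqref{eq:rg} follows from our main formula, Eq.~\eqref{eq:main}, whose inputs are analyticity, unitarity and chiral power counting.

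Third, the effect is not an artifact of the Breit-frame EMT being a Wigner quasi-distribution. At and near the chiral limit, the true expectation value of the EMT in slowly moving one-proton wave packets has a type~IV region.

We build on much earlier work on the periphery of the nucleon. The two-pion unitarity relations for the GFFs are given in Ref.~\cite{Cao:2024zlf}; see also Ref.~\cite{Pasquini:2014vua}. Their threshold behavior, and the resulting large-distance forms of individual densities, were discussed by Broniowski and Ruiz Arriola~\cite{Broniowski:2025}. The power-law tails in the chiral limit were computed in Refs.~\cite{Goeke:2007fp,Alharazin:2020yjv}. The number $\pi/5$ found below can be assembled from those of Ref.~\cite{Alharazin:2020yjv}, although to our knowledge this has not been noticed. Granados and Weiss~\cite{Granados:2013moa} showed that a singularity just below threshold makes the heavy-baryon expansion of peripheral densities nonuniform in the distance. The radius~\eqref{eq:rg} lies far outside the region $r=O(1/m_\pi)$ for which that expansion is designed, and the leading terms cancel in the relevant combination of densities. Our main technical step is an estimate that accounts for this cancellation and is uniform in $r$.

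\section{Gravitational form factors and their two-pion cut}
\label{sec:gff}

With signature $(+,-,-,-)$, $P=(p+p')/2$, $\Delta=p'-p$ and $t=\Delta^2$, the GFFs of the total symmetric EMT are defined by~\cite{Polyakov:2018zvc}
\be \label{eq:gff}
\langle p'|\hat T^{\mu\nu}(0)|p\rangle=\bar u'\left[A\,\frac{P^\mu P^\nu}{m}
+J\,\frac{i(P^\mu\sigma^{\nu\rho}+P^\nu\sigma^{\mu\rho})\Delta_\rho}{2m}
+D\,\frac{\Delta^\mu\Delta^\nu-t\,\eta^{\mu\nu}}{4m}\right]u~.
\ee
We introduce
\be
G(t)=A(t)-\frac{t}{4m^2}\left[A(t)-2J(t)\right],
\ee
and write ${\cal G}(r)$, ${\cal J}(r)$ and $\phi(r)$ for the Fourier transforms $\int\rmd^3\Delta\,(2\pi)^{-3}e^{-i\vec\Delta\cdot\vec r}$ of $G$, $J$ and $D/4m$ at $t=-\vec\Delta^2$. For spin along $\hat z$ the Breit-frame EMT is~\cite{Polyakov:2018zvc,Dumitru:2025}
\be \label{eq:breit}
T^{00}=m{\cal G}-\nabla^2\phi~,\qquad
T^{0i}=\tfrac12{\cal J}'\,(\hat r\times\hat z)^i~,\qquad
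T^{ij}=(\delta^{ij}\nabla^2-\partial_i\partial_j)\phi~.
\ee
The radial and tangential pressures are $P_r=2\phi'/r$ and $P_t=\phi''+\phi'/r$.

We use the standard analytic structure of the GFFs~\cite{Cao:2024zlf,Broniowski:2025}: each obeys a dispersion relation with a polynomially bounded spectral function that starts at $t=4m_\pi^2$. Subtractions contribute only at $r=0$. For $r>0$ the Fourier transform of a form factor $F$ is therefore
\be \label{eq:laplace}
{\cal F}(r)=\frac{1}{2\pi^2r}\int_{2m_\pi}^\infty\rmd\lambda\,\lambda\,e^{-\lambda r}\,\im F(\lambda^2)~.
\ee

For $\lambda<4m_\pi$ only two-pion states contribute. They involve the pion GFFs $A_\pi(t)$, $D_\pi(t)$ and the isospin-even $\pi N$ amplitude $\bar u'(A^++\gamma\cdot q\,B^+)u$. Here $q$ is the average pion momentum, and $A^+$ and $B^+$ depend on $t$ and $\nu=P\cdot q/m$~\cite{Hoehler:1983}. We set
\be
k^2=\frac{\lambda^2}{4}-m_\pi^2~,\qquad E^2=m^2-\frac{\lambda^2}{4}~,\qquad
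C^+=A^++\frac{m^2}{E^2}\,\nu B^+~.
\ee
Let $\kappa$ be the component of the pion momentum along the $N\bar N$ axis in the $t$-channel frame, so that $\nu^2=-E^2\kappa^2/m^2$, and let $k_\perp^2=k^2-\kappa^2$. The unitarity relations are then
\be \label{eq:unitarity}
\begin{split}
m\,\im G&=\frac{3}{16\pi\lambda}\int_0^k\rmd\kappa\;A_\pi^*\,(k_\perp^2-2\kappa^2)\,C^+~,\\
\frac{\im D}{4m}&=\frac{3}{16\pi\lambda}\int_0^k\rmd\kappa\left(A_\pi^*\frac{k_\perp^2}{\lambda^2}+\frac{D_\pi^*}{2}\right)C^+~,\\
\im J&=-\frac{3}{16\pi\lambda}\,\frac{m}{E^2}\int_0^k\rmd\kappa\;A_\pi^*\,k_\perp^2\,\nu B^+~.
\end{split}
\ee
They are equivalent to the partial-wave relations of Ref.~\cite{Cao:2024zlf}. Appendix~\ref{app:unitarity} derives them in the present form.

\section{Energy conditions and algebraic type}

Three radial functions control the problem:
\be \label{eq:wj}
w_r=T^{00}+P_r=m{\cal G}-\phi''~,\qquad
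w_t=T^{00}+P_t=m{\cal G}-\frac{\phi'}{r}~,\qquad
j=-{\cal J}'~.
\ee
The momentum density is $\frac12 j\sin\theta$ in the azimuthal direction, where $\theta$ is measured from the spin axis. For a null vector $\ell^\mu=(1,\vec n)$, Eq.~\eqref{eq:breit} gives
\be \label{eq:Tll}
T_{\mu\nu}\ell^\mu\ell^\nu=w_r\,n_r^2+w_t\,(1-n_r^2)-j\sin\theta\;n_\varphi~.
\ee
The NEC requires this to be non-negative for every unit vector $\vec n$.

The vectors $\hat r$ and $\hat\theta$ are eigenvectors of $T^\mu{}_\nu$. The remaining $2\times2$ block has the discriminant~\cite{Dumitru:2025}
\be \label{eq:Gamma}
\Gamma=w_t^2-j^2\sin^2\theta~.
\ee
The tensor is of type~I where $\Gamma>0$ and of type~IV where $\Gamma<0$. Wherever $j>0$ we define $\xi(r)=w_t/j$, and then
\be \label{eq:criteria}
\text{type IV}\iff|\xi|<\sin\theta~,\qquad\qquad
\xi<\sin\theta\;\Longrightarrow\;\text{NEC violated}~.
\ee

The type may change more than once as $r$ grows. The gravitational radius is meant to be the distance beyond which a rest frame exists, so we take $r_g$ to be the supremum of the radii at which type~IV occurs.

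\section{Test of the energy conditions at the physical pion mass}
\label{sec:physical}

This section uses no chiral expansion. By crossing symmetry $C^+$ is even in $\nu$ and $B^+$ is odd. Near $t=4m_\pi^2$ both are bounded and analytic in $\nu$ on a fixed disk around $\nu=0$. The nearest singularities are the nucleon poles at $\nu=\pm\nu_B$, where
\be
\nu_B=\frac{t-2m_\pi^2}{4m}
\ee
is nonzero at threshold. Hence $C^+(\nu,t)=C^+(0,t)+O(\kappa^2)$ and $\nu B^+=O(\kappa^2)$. Since $\int_0^k\rmd\kappa\,(k^2-3\kappa^2)=0$, Eq.~\eqref{eq:unitarity} gives the threshold laws
\be \label{eq:threshold}
\im G=O(k^5)~,\qquad \im J=O(k^5)~,\qquad
\frac{\im D}{4m}=-\frac{\chi\,k}{12m_\pi^2}+o(k)~.
\ee
We have normalized $\chi$ so that the trace form factor $\Theta=mG-3tD/4m$ has $\im\Theta\simeq\chi k$. The constant $\chi$ is a positive multiple of $-D_\pi(4m_\pi^2)\,C^+(0,4m_\pi^2)$. Analyses of $\pi N$ scattering give $\chi>0$; see Eqs.~(29) and (30) of Ref.~\cite{Broniowski:2025}.

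As $r\to\infty$ the integral~\eqref{eq:laplace} is governed by its endpoint, where $\lambda\simeq2m_\pi+k^2/m_\pi$ and $\lambda\,\rmd\lambda=4k\,\rmd k$. By Watson's lemma, a spectral function $k^n$ produces a tail proportional to $e^{-2m_\pi r}r^{-2-n/2}$. Derivatives in $r$ can be taken under the integral, and each gives a factor $-2m_\pi$ at leading order. In terms of
\be
U(r)=\frac{\chi}{6}\left(\frac{m_\pi}{\pi}\right)^{3/2}\frac{e^{-2m_\pi r}}{r^{5/2}}~,
\ee
we find $\phi'\simeq U/2m_\pi$ and $\phi''\simeq-U$, whereas ${\cal G}$ and $j$ are $O(U/r^2)$. Therefore
\be \label{eq:tail}
w_r=U\,[1+o(1)]~,\qquad
w_t=-\frac{U}{2m_\pi r}\,[1+o(1)]~,\qquad
j=O(U/r^2)~.
\ee
Choosing $\vec n=\hat\theta$ in Eq.~\eqref{eq:Tll} gives our first result. \emph{At every sufficiently distant point the EMT is of type~I and violates the NEC, and hence all four pointwise energy conditions.}

The violation does not require polarization. It also does not depend on the sign of $\chi\neq0$, because $w_r$ and $w_t$ have opposite signs. The reason is that $S$-wave pion pairs dominate the far tail, and they contribute $-(\vec n\cdot\nabla)^2\phi$ to $T_{\mu\nu}\ell^\mu\ell^\nu$. This integrates to zero along a line, so it must be negative somewhere on it. The same structure is responsible for NEC violation by nonminimally coupled scalar fields~\cite{Barcelo:2000zf}. The opposite conclusion in Ref.~\cite{Dumitru:2025} was based on a tail $T^{00}\sim m/r^3$, which Eq.~\eqref{eq:laplace} excludes.

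We next show that $w_t$ cannot be negative everywhere. The GFFs fall off fast enough~\cite{Tong:2022zax} that ${\cal G}$ and $\phi$ are bounded at the origin. We have $\int\rmd^3r\,r^2{\cal G}=6G'(0)=6A'(0)$, because $A(0)=2J(0)$. Integration by parts gives $-\int\rmd^3r\,r\phi'=3\int\rmd^3r\,\phi=3D(0)/4m$. With the mass radius $\langle r^2\rangle_{\rm mass}=6A'(0)-3D(0)/2m^2$, we obtain the sum rule
\be \label{eq:sumrule}
\frac1m\int\rmd^3r\;r^2\,w_t(r)=\langle r^2\rangle_{\rm mass}+\frac{9D(0)}{4m^2}~.
\ee
Reference~\cite{Cao:2024zlf} finds $\langle r^2\rangle_{\rm mass}^{1/2}=0.70^{+0.03}_{-0.04}$~fm and $D(0)=-3.38^{+0.34}_{-0.35}$. The right-hand side is then $0.15$~fm$^2$. It is still above $0.06$~fm$^2$ when both inputs are moved to the unfavorable ends of their error bars.

Thus $w_t$ is positive somewhere and negative at large $r$, so it vanishes at some $r_0>0$. On that sphere
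\be
\Gamma=-j(r_0)^2\sin^2\theta~.
\ee
\emph{Unless $j$ vanishes at exactly the same radius, the EMT is of type~IV in an open neighborhood of the whole sphere $r=r_0$ with its two poles removed.} The size of $j$ does not matter. The exception would require the angular momentum density $rj/3$ to have a node at $r_0$. The lattice dipole fits~\cite{Hackett:2023rif}, for example, give $j>0$ at all radii. For light pions we now exclude the exception altogether.

\section{The gravitational radius for light pions}
\label{sec:light}

We separate the pseudovector Born terms from the $\pi N$ amplitudes~\cite{Hoehler:1983},
\be \label{eq:born}
A^+=\frac{g^2}{m}+\bar A^+~,\qquad
B^+=\frac{g^2}{m}\,\frac{\nu}{\nu_B^2-\nu^2}+\bar B^+~,
\ee
and denote the corresponding remainder of $C^+$ by $\bar C^+$. In the chiral limit the coupling obeys $g/m=g_A/F_\pi\neq0$. Chiral symmetry fixes $A_\pi=-D_\pi=1$ at lowest order, with corrections of second order~\cite{Donoghue:1991qv}. The remainders $\bar C^+$ and $\nu\bar B^+$ also begin at second order~\cite{Becher:2001hv}.

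We need only the following consequences of chiral power counting. They are written in units $m=1$, for $2m_\pi<\lambda<\Lambda$ and $0\le\kappa\le k$. Here $\Lambda\le1/2$ is a fixed hadronic scale, and $\lesssim$ means an inequality up to a constant independent of $m_\pi$ and of the kinematic variables:
\be \label{eq:counting}
|A_\pi-1|+|D_\pi+1|+|\bar C^+|\lesssim\lambda^2|\ln\lambda|~,\qquad
|\nu\bar B^+|\lesssim\frac{k^2}{\lambda}~,
\ee
\be \label{eq:multipion}
\left(|\im G|+\lambda\,|\im J|+\lambda^2|\im D|\right)_{\text{four or more pions}}\lesssim\lambda^4~.
\ee
The last two bounds are weaker than what power counting provides; four-pion cuts first appear at three loops. Above $\Lambda$ we use only polynomial boundedness, uniformly in $m_\pi$.

Our main result is derived from these inputs in Appendix~\ref{app:uniform}. \emph{Let $\varepsilon=(m_\pi+1/r)/m$. Whenever $\varepsilon$ is below a fixed constant, $j(r)>0$ and}
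\be \label{eq:main}
\xi(r)=\xi_0(m_\pi r)-\frac{m_\pi^2\,r}{4m}
+O\!\left[\varepsilon\,|\ln\varepsilon|\left(1+\frac{m_\pi^2r}{m}\right)\right],
\ee
\emph{uniformly in $m_\pi\ge0$ and $r$, where}
\be \label{eq:xi0}
\xi_0(x)=\frac{\pi\,(1+x)^2\,e^{-2x}}{2x^2\left[5K_2(2x)+2xK_1(2x)\right]}~.
\ee
Here $K_n$ are modified Bessel functions. There is no upper limit on $r$.

The first term in Eq.~\eqref{eq:main} describes the cloud of a static nucleon. In Appendix~\ref{app:xi0} we show that it is strictly decreasing, with
\be \label{eq:xi0limits}
\xi_0(0)=\frac{\pi}{5}~,\qquad\qquad
\xi_0(x)=\frac12\sqrt{\frac{\pi}{x}}\,\left[1+O(1/x)\right]\quad(x\to\infty)~.
\ee
In particular $0<\xi_0<1$, so the static cloud is of type~IV on the equator at all distances. The second term is due to nucleon recoil, and it is this term that ends the type~IV region.

Consider first $m_\pi=0$. Then $\xi\to\pi/5$ as $r\to\infty$, with
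\be \label{eq:chiraltail}
m{\cal G}\simeq\frac{3c_0}{2r^6}~,\qquad w_t\simeq\frac{c_0}{r^6}~,\qquad
j\simeq\frac{5c_0}{\pi r^6}~,\qquad c_0=\frac{3g_A^2}{64\pi^2F_\pi^2}~.
\ee
These tails agree with Eqs.~(23)--(26) of Ref.~\cite{Alharazin:2020yjv}. By Eq.~\eqref{eq:criteria}, the EMT is of type~IV at all sufficiently large $r$ in every direction with
\be \label{eq:wedge}
\sin\theta>\frac{\pi}{5}~.
\ee
This wedge covers a fraction $\sqrt{1-\pi^2/25}\approx0.78$ of the sphere, and $r_g=\infty$.

Now let $m_\pi$ be small but nonzero, and put $y=m_\pi^2r/4m$. Fix a small $\delta<1/10$. There is a radius $r_1$, independent of $m_\pi$, beyond which the error in Eq.~\eqref{eq:main} is less than $\delta(1+y)$. Hence
\be
-y-\delta(1+y)<\xi<\frac{\pi}{5}-y+\delta(1+y)\qquad(r>r_1)~.
\ee
The upper bound is below $1$, so \emph{the NEC fails on every sphere with $r>r_1$}. The lower bound shows that the equator is of type~IV for $y\le1/2$. For $y\ge1/2$ we have $\varepsilon\simeq m_\pi/m$, and Eqs.~\eqref{eq:main} and \eqref{eq:xi0limits} give
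\be \label{eq:outer}
\xi=-y+\frac14\sqrt{\frac{\pi m_\pi}{m\,y}}+O\!\left(y\,\frac{m_\pi}{m}\ln\frac{m}{m_\pi}\right).
\ee
The equator therefore remains of type~IV until $\xi$ reaches $-1$. All solutions of $\xi=-1$ lie within the error stated in Eq.~\eqref{eq:rg}, and $\xi<-1$ beyond them. This establishes Eq.~\eqref{eq:rg}.

The same formula gives the shape of the region. As $r$ grows, the wedge~\eqref{eq:wedge} first widens. It reaches the poles when the two terms of Eq.~\eqref{eq:main} cancel, at
\be
r_0=\left(\frac{4\pi m^2}{m_\pi^5}\right)^{1/3}[1+o(1)]~.
\ee
This is the shell found in Sec.~\ref{sec:physical}. The wedge then closes. On the scale of $r_g$, Eq.~\eqref{eq:outer} shows that the type~IV region tends to the solid torus $r<r_g\sin\theta$.

\section{Normalizable states and the averaged null energy condition}
\label{sec:states}

The Breit-frame EMT is not the expectation value in a state, and its interpretation as a density has been questioned~\cite{Jaffe:2020ebz}. Consider therefore a normalized one-proton state $|\psi\rangle$ with canonical spin along $\hat z$ and a smooth momentum wave function $\psi(\vec p\,)$ supported in $|\vec p\,|<p_0$. In Appendix~\ref{app:packets} we show that, for $m_\pi=0$,
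\be \label{eq:packet}
\lim_{r\to\infty}r^6\,\langle\psi|\hat T^{\mu\nu}(0,r\hat r)|\psi\rangle
=\int\frac{\rmd^3P}{(2\pi)^3}\,|\psi(\vec P)|^2\,\tau^{\mu\nu}(\vec P,\hat r)~.
\ee
The tensor $\tau^{\mu\nu}$ is continuous and independent of $\psi$. At $\vec P=0$ it is the coefficient of $r^{-6}$ in the Breit-frame EMT.

A nonreal eigenvalue stays nonreal under small changes of a matrix. Hence, for each direction in the wedge~\eqref{eq:wedge} there is a $p_0>0$ such that \emph{every such state has a type~IV expectation value at all sufficiently large distances in that direction}. At any fixed one of these points the expectation value involves the GFFs only on a bounded range of spacelike $t$. It is continuous as $m_\pi\to0$, so it remains of type~IV for small nonzero $m_\pi$.

In true states the averaged null energy condition (ANEC) holds~\cite{Faulkner:2016mzt,Hartman:2016lgu}, which suggests a check of Eq.~\eqref{eq:chiraltail}. Integrate Eq.~\eqref{eq:Tll} along a null line with large impact parameter $b$. The $\phi$ term is a total derivative and drops out. The combination $r\sin\theta\,n_\varphi=\hat z\cdot(\vec r\times\vec n)$ is constant on the line and at most $b$. The smallest value is thus attained by a co-rotating equatorial ray, for which $r^2=b^2+\zeta^2$ and
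\be
\int_{-\infty}^\infty\rmd\zeta\;T_{\mu\nu}\ell^\mu\ell^\nu\simeq
c_0\int_{-\infty}^\infty\rmd\zeta\left(\frac{3}{2r^6}-\frac{5b}{\pi r^7}\right)
=\frac{9\pi c_0}{16\,b^5}\left(1-\frac{256}{27\pi^2}\right).
\ee
The last factor is approximately $0.04$. The type~IV cloud is compatible with ANEC, and comes within four percent of saturating it.

\section{Summary and Discussion}

We have shown that the Breit-frame EMT of the proton violates all pointwise energy conditions in its pion cloud. For the physical pion mass this follows from the two-pion threshold. The known mass radius and $D$-term then imply a type~IV shell, provided the momentum density has no node on it. For light pions Eq.~\eqref{eq:main} gives the type throughout the periphery, shows that there is no such node, and fixes the gravitational radius at $4m/m_\pi^2$ to leading order. None of these conclusions requires an extrapolation of the GFFs to large momentum transfer.

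Our analysis does not decide the type of the EMT in the core. If the transition found in Ref.~\cite{Dumitru:2025} is present, with $w_t>0$ just outside it, then it bounds an inner region, and $w_t$ must change sign farther out. The energy conditions can hold on entire spheres only over a bounded range of radii.

Equation~\eqref{eq:rg} is an asymptotic statement. With physical masses its leading term is about $40$~fm, but the corrections contain large $\pi N$ low-energy constants, and we do not offer this number as a prediction. The physical values of $r_0$ and $r_g$ could be obtained by inserting the spectral functions of Ref.~\cite{Cao:2024zlf} into Eqs.~\eqref{eq:laplace} and \eqref{eq:wj}; we have not done so. Finally, like Ref.~\cite{Dumitru:2025}, we have considered QCD alone. For a real proton the electromagnetic field eventually dominates the EMT~\cite{Varma:2020crx}, and its effect on the type~IV region remains to be determined.

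\appendix

\section{Derivation of the unitarity relations}
\label{app:unitarity}

Let $e^\mu=P^\mu/E$ and $Q^{\mu\nu}=\eta^{\mu\nu}-\Delta^\mu\Delta^\nu/t$. By the Dirac equation,
\be
\bar u'\gamma^\mu u=\frac{m}{E}\,e^\mu\,\bar u'u+V^\mu~,\qquad V\cdot P=V\cdot\Delta=0~.
\ee
The Gordon identity turns Eq.~\eqref{eq:gff} into
\be \label{eq:decomp}
\langle p'|\hat T^{\mu\nu}|p\rangle=\bar u'u\left[mG\,e^\mu e^\nu-\frac{tD}{4m}Q^{\mu\nu}\right]+EJ\,(e^\mu V^\nu+e^\nu V^\mu)~.
\ee
Write $q=\omega e+q_\perp$, with $q_\perp$ orthogonal to $P$ and $\Delta$, so that $\omega=m\nu/E$. The $\pi N$ amplitude and the pion vertex are
\be
T^+=C^+\,\bar u'u+B^+\,q_\perp\cdot V~,\qquad
T_\pi^{\mu\nu}=2A_\pi\,q^\mu q^\nu-\frac t2\,D_\pi\,Q^{\mu\nu}~.
\ee

On the cut, $\omega^2=-\kappa^2$ and $q_\perp^2=-k_\perp^2$. The absorptive part is the angular average of $T_\pi^{\mu\nu}T^+$, with the pion GFFs conjugated, multiplied by $3k/16\pi\lambda$. This factor is the two-body phase space $k/4\pi\lambda$, times $3/2$ for isospin and Bose symmetry, times $1/2$ from the cutting rule. Averaging over the azimuth replaces $q_\perp^\mu q_\perp^\nu$ by $-\frac12k_\perp^2(Q^{\mu\nu}-e^\mu e^\nu)$ and leaves
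\be
\bar u'u\;C^+\left[A_\pi^*(k_\perp^2-2\kappa^2)\,e^\mu e^\nu-\left(A_\pi^*k_\perp^2+\frac t2D_\pi^*\right)Q^{\mu\nu}\right]
-A_\pi^*k_\perp^2\,\omega B^+\,(e^\mu V^\nu+e^\nu V^\mu)~.
\ee
This is even in $\kappa$, so the polar average is $k^{-1}\int_0^k\rmd\kappa$. Comparison with Eq.~\eqref{eq:decomp} gives Eq.~\eqref{eq:unitarity}.

For the Born terms~\eqref{eq:born}, with $\tilde k_0=(\lambda^2-2m_\pi^2)/4E$, one has
\be \label{eq:borncut}
C^+_{\rm Born}=\frac{g^2m}{E^2}\left[\frac{\tilde k_0^2}{\tilde k_0^2+\kappa^2}-\frac{\lambda^2}{4m^2}\right],\qquad
\nu B^+_{\rm Born}=-\frac{g^2}{m}\,\frac{\kappa^2}{\tilde k_0^2+\kappa^2}~.
\ee
To check signs and normalizations, set $m_\pi=0$ and $A_\pi=-D_\pi=1$, and expand Eq.~\eqref{eq:unitarity} in $\lambda/m$:
\be \label{eq:chiralspectral}
\begin{split}
\im A&=\frac{g^2}{m^2}\left(\frac{3\lambda^3}{512\,m}-\frac{\lambda^4}{32\pi m^2}+\dots\right),\\
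\im J&=\frac{g^2}{m^2}\left(\frac{\lambda^2}{64\pi}-\frac{3\lambda^3}{512\,m}+\dots\right),\\
\im D&=\frac{g^2}{m^2}\left(-\frac{3m\lambda}{128}+\frac{\lambda^2}{32\pi}+\dots\right).
\end{split}
\ee
All six coefficients agree with the nonanalytic $g_A^2$ terms in Eq.~(22) of Ref.~\cite{Alharazin:2020yjv}.

\section{Derivation of the uniform formula for $\xi(r)$}
\label{app:uniform}

We set $m=1$ and $x=m_\pi r$, and take $\varepsilon=m_\pi+1/r\le\Lambda/8$. Define
\be
k_0=\frac{\lambda^2-2m_\pi^2}{4}~,\qquad
L=\frac{k_0^2}{k_0^2+\kappa^2}~,\qquad W=1-L~,\qquad
\br{f}=\int_{2m_\pi}^\infty\rmd\lambda\,e^{-\lambda r}\int_0^k\rmd\kappa\,f~.
\ee
On the cut, $\lambda^2/8\le k_0\le\lambda^2/4$. Replacing $\tilde k_0$ by $k_0$ changes each $\kappa$-dependent fraction in Eq.~\eqref{eq:borncut} by a factor $1+O(\lambda^2)$. For $\lambda<\Lambda$, Eq.~\eqref{eq:counting} therefore gives
\be \label{eq:split}
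C^+=g^2L+O(\lambda^2|\ln\lambda|)~,\qquad
-\frac{\nu B^+}{E^2}=g^2W\,[1+O(\lambda^2)]+O(k^2/\lambda)~.
\ee
We first keep only $g^2L$ and $g^2W$, with $A_\pi=-D_\pi=1$, and integrate over all $\lambda$. We call the resulting densities $\hat w_t$ and $\hat\jmath$. The rest is bounded at the end.

\subsection{An exact cancellation}

With ${\cal N}=3g^2/32\pi^3r^2$, Eqs.~\eqref{eq:laplace}, \eqref{eq:unitarity} and \eqref{eq:wj} give
\be
\hat\jmath={\cal N}I~,\qquad I=\br{(1+\lambda r)\,k_\perp^2W}~,
\ee
\be \label{eq:what}
\hat w_t={\cal N}r\br{L\left[k_\perp^2-2\kappa^2+\frac{1+\lambda r}{r^2}\left(\frac{k_\perp^2}{\lambda^2}-\frac12\right)\right]}.
\ee
At fixed $\kappa$ we have $\partial_\lambda k_\perp^2=\lambda/2$, and hence
\be
e^{-\lambda r}\left[k_\perp^2+\frac{1+\lambda r}{r^2}\left(\frac{k_\perp^2}{\lambda^2}-\frac12\right)\right]
=-\frac{\partial}{\partial\lambda}\left[e^{-\lambda r}\,k_\perp^2\,\frac{1+\lambda r}{\lambda r^2}\right].
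\ee
We integrate by parts in $\lambda$ at fixed $\kappa$. There is no boundary term, because $k_\perp=0$ at the lower limit. Using $\partial_\lambda L=\lambda k_0\kappa^2/(k_0^2+\kappa^2)^2$ and $\kappa^2L=k_0^2W$, we find $\hat w_t={\cal N}(I_+-I_-)$, where
\be
I_+=\frac1r\br{(1+\lambda r)\,k_\perp^2\,\frac{k_0\kappa^2}{(k_0^2+\kappa^2)^2}},\qquad
I_-=2r\br{k_0^2W}.
\ee
The integrands of $I$, $I_+$ and $I_-$ are all non-negative.

\subsection{Scales}

Introduce
\be
\bar k=\sqrt{\varepsilon/r}~,\qquad a=\varepsilon^2/\bar k~,\qquad
S=e^{-2x}\,\varepsilon\,\bar k^3~,\qquad Z=1+m_\pi^2r~.
\ee
Then $\varepsilon r=1+x$ and $a^2=\varepsilon^3r$. Since $\varepsilon^2r\le2m_\pi^2r+2/r$, we have $1+a^2\lesssim Z$.

Substitute $\lambda=2m_\pi+s/r$, so that $e^{-\lambda r}=e^{-2x}e^{-s}$ and $k^2=(s/r)(m_\pi+s/4r)$. For all $s>0$,
\be
\lambda\le2(1+s)\varepsilon~,\qquad k\le(1+s)\bar k~,\qquad
1+\lambda r\le3(1+s)\varepsilon r~,\qquad \frac{k^2}{\lambda}\le\frac{s}{2r}~.
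\ee
Powers of $1+s$ integrate to constants against $e^{-s}$. In upper bounds we may therefore replace positive powers according to
\be \label{eq:rule}
\lambda\to\varepsilon~,\qquad k,\kappa\to\bar k~,\qquad k_0\to\varepsilon^2~,\qquad
1+\lambda r\to\varepsilon r~,\qquad \int\rmd\lambda\,e^{-\lambda r}\to\frac{e^{-2x}}{r}~.
\ee
On the subregion $1\le s\le2$, $k/4\le\kappa\le k/2$, these replacements also hold as lower bounds, as does $k_\perp\to\bar k$. Consequently
\be \label{eq:lower}
I\gtrsim\frac{S}{1+a^2}\gtrsim\frac{S}{Z}~.
\ee

\subsection{The static term}

Since $\int_0^\infty\rmd\kappa\,k_0\kappa^2/(k_0^2+\kappa^2)^2=\pi/4$, the limits of $I$ and $I_+$ for $k_0\to0$ are
\be \label{eq:static}
\begin{split}
I^0&=\frac23\int_{2m_\pi}^\infty\rmd\lambda\,e^{-\lambda r}(1+\lambda r)\,k^3=\frac{x^2\left[5K_2(2x)+2xK_1(2x)\right]}{r^4}~,\\
I_+^0&=\frac{\pi}{4r}\int_{2m_\pi}^\infty\rmd\lambda\,e^{-\lambda r}(1+\lambda r)\,k^2=\frac{\pi(1+x)^2e^{-2x}}{2r^4}~.
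\end{split}
\ee
The closed forms follow by applying $1-r\partial_r$ to $\int\rmd\lambda\,e^{-\lambda r}k^3=3m_\pi^2K_2(2x)/2r^2$ and to $\int\rmd\lambda\,e^{-\lambda r}k^2=(1+2x)e^{-2x}/2r^3$. Thus $I_+^0/I^0=\xi_0(x)$. The rules above give $I^0\gtrsim S$ and $\xi_0\lesssim1/(r\bar k)=\varepsilon/a$.

To compare with finite $k_0$ we use
\be
\int_0^\infty\rmd\kappa\,L=\frac{\pi k_0}{2}~,\qquad
\int_0^\infty\rmd\kappa\,\min(\kappa^2,k^2)\,\frac{k_0\kappa^2}{(k_0^2+\kappa^2)^2}\le2k_0k~.
\ee
The inequality follows on bounding the fraction by $k_0/\kappa^2$. These give
\be
\begin{split}
0\le I^0-I&\le\frac\pi2\int\rmd\lambda\,e^{-\lambda r}(1+\lambda r)\,k^2k_0\lesssim aS~,\\
0\le I_+^0-I_+&\le\frac2r\int\rmd\lambda\,e^{-\lambda r}(1+\lambda r)\,k\,k_0\lesssim\varepsilon S~.
\end{split}
\ee
Therefore, for all values of $a$,
\be \label{eq:Iplus}
|I_+-\xi_0I|\le|I_+-I_+^0|+\xi_0\,|I^0-I|\lesssim\varepsilon S~.
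\ee

\subsection{The recoil term}

Let $f=4k_0^2W/\lambda$. The integral of $\partial_\lambda(e^{-\lambda r}k_\perp^2f)$ at fixed $\kappa$ vanishes, so
\be
I_-=r\br{k_\perp^2\,(rf-\partial_\lambda f)}.
\ee
Subtracting $m_\pi^2rI/4$ gives
\be
I_--\frac{m_\pi^2r}{4}\,I=\br{k_\perp^2\left[r^2\left(f-\frac{m_\pi^2\lambda}{4}W\right)-r\,\partial_\lambda f-\frac{m_\pi^2r}{4}W\right]}.
\ee
The coefficient of $r^2$ vanishes at threshold:
\be
0\le f-\frac{m_\pi^2\lambda}{4}W=\frac{k^2(\lambda^2-m_\pi^2)}{\lambda}\,W\le k^2\lambda~.
\ee
Moreover, $0\le\partial\ln(k_0^2W)/\partial\ln k_0\le2$ and $0\le\partial_\lambda\ln k_0\le4/\lambda$. Hence $|\partial_\lambda f|\le7f/\lambda\le2\lambda^2$. With Eq.~\eqref{eq:rule} and $r\bar k^2=\varepsilon$ we obtain
\be \label{eq:Iminus}
\left|I_--\frac{m_\pi^2r}{4}\,I\right|\le\br{k^2\,(r^2k^2\lambda+3r\lambda^2)}\lesssim\varepsilon S~.
\ee
Equations~\eqref{eq:lower}, \eqref{eq:Iplus} and \eqref{eq:Iminus} combine to
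\be \label{eq:hatratio}
\frac{\hat w_t}{\hat\jmath}=\xi_0(x)-\frac{m_\pi^2r}{4}+O(\varepsilon Z)~.
\ee

\subsection{The remainders}

Let $\delta w_t=w_t-\hat w_t$ and $\delta j=j-\hat\jmath$. They receive three contributions.

The first comes from the corrections in Eq.~\eqref{eq:split} and from those to $A_\pi$ and $D_\pi$. For $\lambda<\Lambda$ we have $\lambda^2|\ln\lambda|\lesssim(1+s)^2\varepsilon^2|\ln\varepsilon|$. Bounding each term in the square bracket of Eq.~\eqref{eq:what} separately gives
\be
\frac{|\delta w_t|}{\cal N}\lesssim r\,\varepsilon^2|\ln\varepsilon|\br{(1+s)^2\left(k^2+\frac{1+\lambda r}{r^2}\right)}\lesssim\varepsilon|\ln\varepsilon|\,S~.
\ee
For $\delta j$ we use the bound $W\lesssim(1+s)^2/(1+a^2)$. This is trivial if $a\le1$. If $a>1$, then $1+x=a^2/\varepsilon^2>2$, so $\varepsilon\le2m_\pi$ and $k_0\ge m_\pi^2/2\ge\varepsilon^2/8$. The bound then follows from $W\le k^2/k_0^2$. Since $\lambda^2|\ln\lambda|\le\lambda$,
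\be
\frac{|\delta j|}{\cal N}\lesssim\br{(1+\lambda r)\,k^2\left(\lambda W+\frac{k^2}{\lambda}\right)}
\lesssim\frac{\varepsilon S}{1+a^2}+\frac Sr\lesssim\varepsilon I~.
\ee
The last step uses Eq.~\eqref{eq:lower} and $(1+a^2)/r=1/r+\varepsilon^3\le2\varepsilon$.

The second contribution comes from multipion states with $4m_\pi<\lambda<\Lambda$. By Eqs.~\eqref{eq:laplace} and \eqref{eq:multipion}, they add $O(e^{-4x}\varepsilon^5/r^2)$ to both $w_t$ and $j$. Relative to $\hat\jmath$, this is at most of order
\be
\varepsilon\,e^{-2x}(1+x)^{3/2}\left[1+\varepsilon^2(1+x)\right]\lesssim\varepsilon~.
\ee

The third contribution comes from $\lambda>\Lambda$, in both the exact and the hatted densities. It is $O(e^{-\Lambda r/2})$. Since $\hat\jmath\gtrsim e^{-2x}r^{-7}$ and $2x\le\Lambda r/4$, its relative size is $O(r^7e^{-\Lambda r/4})=O(\varepsilon)$.

Altogether, $j=\hat\jmath\,[1+O(\varepsilon)]$, which is positive for small $\varepsilon$, and $\delta w_t/\hat\jmath=O(\varepsilon|\ln\varepsilon|Z)$. The right-hand side of Eq.~\eqref{eq:hatratio} is $O(Z)$, so Eq.~\eqref{eq:main} follows.

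\section{Monotonicity of $\xi_0$}
\label{app:xi0}

With $z=2x$, write $\xi_0=(\pi/5)\,Y/X$, where
\be
X=\frac{z^2}{2}K_2(z)+\frac{z^3}{10}K_1(z)~,\qquad Y=\left(1+\frac z2\right)^2e^{-z}~.
\ee
The limits~\eqref{eq:xi0limits} follow from $X(0)=Y(0)=1$ and from $K_n(z)=\sqrt{\pi/2z}\,e^{-z}[1+O(1/z)]$ at large $z$. The Bessel recurrence relations give
\be
X=\frac{z^2}{2}K_0+\left(z+\frac{z^3}{10}\right)K_1~,\qquad
X'=-\frac{3z^2}{10}K_1-\frac{z^3}{10}K_0~,
\ee
while $Y'/Y=-z/(2+z)$. Hence
\be
\frac{\rmd}{\rmd z}\ln\frac XY=\frac{zX+(2+z)X'}{(2+z)X}
=\frac{z^2\left[4K_1+(z^2-3z)(K_1-K_0)\right]}{10\,(2+z)\,X}~.
\ee
Since $0<K_0<K_1$ and $z^2-3z\ge-9/4$, the square bracket exceeds $7K_1/4$. Thus $\xi_0$ is strictly decreasing.

\section{Details about wave packets}
\label{app:packets}

Let $|\psi\rangle=\int\rmd^3p\,(2\pi)^{-3}(2p^0)^{-1/2}\,\psi(\vec p\,)\,|p,\uparrow\rangle$, with $\int\rmd^3p\,(2\pi)^{-3}|\psi|^2=1$. By Eq.~\eqref{eq:gff},
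\be \label{eq:expectation}
\langle\psi|\hat T^{\mu\nu}(0,\vec r\,)|\psi\rangle=\int\frac{\rmd^3P\,\rmd^3\Delta}{(2\pi)^6}\,e^{-i\vec\Delta\cdot\vec r}\,
\psi^*\!\left(\vec P+\tfrac12\vec\Delta\right)\psi\!\left(\vec P-\tfrac12\vec\Delta\right)
\sum_{F=A,J,D}{\cal K}_F^{\mu\nu}(\vec P,\vec\Delta)\,F(t)~.
\ee
The kinematic factors ${\cal K}_F$ are smooth. They vanish at $\vec\Delta=0$ to order $n_F=0,1,2$ for $F=A,J,D$, respectively. The domain of integration is compact. Since $\Delta^0=\vec P\cdot\vec\Delta/P^0$, the invariant $-t$ is comparable to $\vec\Delta^2$ there, and
\be
t=t_0+O(|\vec\Delta|^4)~,\qquad t_0=-\vec\Delta^2+(\vec v\cdot\vec\Delta)^2~,\qquad
\vec v=\frac{\vec P}{\sqrt{m^2+\vec P^2}}~.
\ee

Set $m_\pi=0$. By Eqs.~\eqref{eq:counting} and \eqref{eq:multipion}, the leading terms of Eq.~\eqref{eq:chiralspectral} give the full spectral functions up to relative errors $O(\lambda|\ln\lambda|)$, and in particular $O(\lambda^{1/2})$. Each form factor is therefore the sum of a polynomial, a leading singular term $F_0$, and a remainder $R_F$. The singular terms are
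\be
A_0=\frac{3g^2}{512\,m^3}(-t)^{3/2}~,\qquad
J_0=-\frac{g^2}{64\pi^2m^2}\,t\ln\frac{-t}{m^2}~,\qquad
D_0=\frac{3g^2}{128\,m}\sqrt{-t}~.
\ee
The spectral function of $R_F$ is $O(t^{\gamma_F})$ near $t=0$, where $\gamma_F=7/4-n_F/2$ is not an integer. Subtracting its dispersion integral $\lceil\gamma_F\rceil$ times at $t=0$ gives $|\partial_t^nR_F|\lesssim|t|^{\gamma_F-n}$ for every $n$, on bounded intervals of $t<0$.

The polynomials contribute smooth, compactly supported integrands to Eq.~\eqref{eq:expectation}, so their transforms decay faster than any power of $r$. In the other terms we drop $R_F$, replace $t$ by $t_0$, and replace ${\cal K}_F$ by its Taylor term ${\cal K}_F^{(n_F)}$ of degree $n_F$. We also replace the wave functions by $|\psi(\vec P)|^2$ times a smooth cutoff equal to one near $\vec\Delta=0$.

The resulting error $h(\vec\Delta)$ has compact support and obeys $|\partial^\beta h|\lesssim|\vec\Delta|^{7/2-|\beta|}$ for every multi-index $\beta$, uniformly in $\vec P$. Split it smoothly into shells $|\vec\Delta|\sim2^{-n}$. After seven integrations by parts, each shell contributes at most a constant times $2^{-13n/2}\min[1,(2^n/r)^7]$. The sum over shells is $O(r^{-13/2})$.

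The remaining function $\sum_F{\cal K}_F^{(n_F)}F_0(t_0)$ is homogeneous of degree three in $\vec\Delta$, up to a polynomial, and is smooth away from the origin. The cutoff changes its transform at large $r$ only by rapidly decaying terms. For $\vec r\neq0$ the transform is $\tau^{\mu\nu}(\vec P,\hat r)/r^6$. It is obtained from the power-law transforms of $F_0(-\vec\Delta^2)$ by rescaling the coordinate along $\vec v$ and differentiating $n_F$ times, so it is continuous in $\vec P$ and $\hat r$. At $\vec P=0$ the kinematic factors are those of the Breit frame. This proves Eq.~\eqref{eq:packet}.

\end{document}
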